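\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\Dom}{dom}
\newcommand{\rest}[2]{#1\!\!\restriction_{#2}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\{0,1\}^*}
\newcommand{\noi}{\noindent}
\newcommand{\imp}{$\,\Rightarrow\,$}
\newcommand{\step}[1]{\medskip\noindent\textbf{\boldmath #1.}\ }
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{center}
{\Large \textbf{
A Short Proof of the Ten Characterizations of\\
Partial Randomness for Recursively Enumerable Reals
}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noi\textbf{Abstract.}
A real is recursively enumerable (``r.e.'') when a computable sequence of
rationals approaches it from below. For every computable $T\in(0,1]$, Tadaki
showed the equivalence of ten conditions, each saying that an r.e.~real is
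random to the degree $T$. They involve program-size complexity, Martin-L\"of
tests, generalized halting probabilities, universal probabilities, and the speed
of approximations. In this paper we give a short proof of the whole theorem,
in which the only substantial result assumed is the classical coding theorem.
A one-line recursion leads directly from Martin-L\"of $T$-randomness to the
$T$-universality of every approximation. Nine of the conditions then lie on a
single cycle of implications, and the tenth is easily attached to it.
\end{quotation}

\begin{quotation}
\noi\textit{Key words\/}:
algorithmic randomness, partial randomness, recursively enumerable real,
$T$-convergence, Chaitin $\Omega$ number, universal probability
\end{quotation}

\section{Introduction}

An \textit{r.e.~real} is the limit of an increasing sequence of rationals which
can be generated by an algorithm. Such a real is random in the sense of
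Martin-L\"of \cite{M66} exactly when its approximations converge as slowly as
possible. In the unit interval, these reals are also exactly the halting
probabilities of optimal computers. These facts and their companions come from
the works of Schnorr \cite{Sch73}, Chaitin \cite{C75}, Solovay \cite{Sol75},
Calude, Hertling, Khoussainov and Wang \cite{CHKW01}, Ku\v{c}era and Slaman
\cite{KS01}, and Tadaki \cite{T06}. Tadaki \cite{T08,T09} extended them to
\textit{partial randomness}, where the first $n$ bits of a real need only have
complexity $Tn-O(1)$. The outcome is the list of ten equivalent conditions which
forms the main result of \cite{T09}.

In this paper we give a simpler proof of that result at full strength. The
original proof converts a test into a decomposition of the real, converts the
decomposition into a universal probability, and only then obtains a bound on
the speed of a given approximation. We obtain the bound first, by applying the
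recursion
\[
  y_{n+1}=\max\{a_{n+1},\;y_n+\text{a small step}\}
\]
to the given approximation $\{a_n\}$. The decompositions follow from the bound
by elementary algebra, and one application of Chaitin's incompressibility
argument closes the cycle. No earlier theorem on partial randomness or on
domination is assumed.

Section~\ref{preliminaries} fixes notation and lists the standard facts that we
use. Section~\ref{previous} states the theorem and describes how it was proved
before. The new proof occupies Section~\ref{new}. In Section~\ref{conclusion}
we compare the two proofs and give the origin of each ingredient.

\section{Preliminaries}
\label{preliminaries}

We write $\N=\{0,1,2,\dotsc\}$ and $\N^+=\N\setminus\{0\}$. The length of a
binary string $s\in\X$ is $\abs{s}$, and $\lambda$ is the string of length zero.
Throughout, $T$ is a computable real with $0<T\le1$. Since $T\le 1$, all
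non-negative reals $x_i$ satisfy
\begin{equation}\label{subadd}
  \Bigl(\sum\nolimits_i x_i\Bigr)^T\le\sum\nolimits_i x_i^T .
\end{equation}

For a real $x$ and $n\in\N^+$, let $\rest{x}{n}$ be the $n$-digit binary numeral
of $\lfloor 2^nx\rfloor \bmod 2^n$. This is the string of the first $n$ bits of
the fractional part of $x$. Taking $i=\lfloor 2^nx\rfloor-\lfloor 2^ny\rfloor$
shows that, for $c\in\N$,
\begin{equation}\label{near}
  0\le x-y\le c\,2^{-n}
  \ \Longrightarrow\
  \rest{x}{n}=\rest{(y+i2^{-n})}{n}\ \text{ for some }i\in\{0,\dots,c\}.
\end{equation}
For a nonempty string $u$, let $\theta(u)$ be the rational $0.u-2^{-\abs{u}}$.
Then
\begin{equation}\label{theta}
  0<\alpha-\theta(\rest{\alpha}{n})<2^{1-n}
  \qquad\text{for all }\alpha\in(0,1)\text{ and }n\in\N^+.
\end{equation}

An \textit{approximation} of a real $\alpha$ is a computable, strictly
increasing sequence of rationals with limit $\alpha$. A real is \textit{r.e.}\
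if it has an approximation, or equivalently if the rationals below it form an
r.e.~set. In particular, the supremum of a bounded computable sequence of
rationals is r.e. Sums and products of non-negative r.e.~reals are r.e. A
function $f\colon\X\to[0,\infty)$ is \textit{lower-computable} if the pairs
$(a,s)\in\Q\times\X$ with $a<f(s)$ form an r.e.~set. In that case $f^T$ and
$f^{1/T}$ are lower-computable too.

\subsection{Algorithmic information theory}

By a \textit{computer} we mean a partial recursive map $C\colon\X\to\X$ with
prefix-free domain. Kraft's inequality gives $\sum_{p\in\Dom C}2^{-\abs{p}}\le1$.
Let $H_C(s)$ be the least length of a string $p$ with $C(p)=s$. A computer $V$
is \textit{optimal} if for every computer $C$ there is a constant $d$ with
$H_V(s)\le H_C(s)+d$ for all $s$. We fix an optimal computer $U$ and call
$H=H_U$ the \textit{program-size complexity}. If $\varphi\colon\X\to\X$ is
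partial recursive, then $\varphi\circ U$ is a computer, so
\begin{equation}\label{map}
  H(\varphi(u))\le H(u)+O(1)\qquad\text{for all }u\in\Dom\varphi .
\end{equation}

A \textit{lower-computable semi-measure} is a lower-computable function $r$ with
$\sum_s r(s)\le1$. One such function $m$ is a \textit{universal probability} if
each of the others is bounded by a constant multiple of $m$. We use the coding
theorem in the following form.

\begin{theorem}[see Chaitin \cite{C75}]\label{coding}
If $V$ is an optimal computer, then $s\mapsto2^{-H_V(s)}$ is a universal
probability.\qed
\end{theorem}

\subsection{Partial randomness}

The notions of this subsection are taken from Tadaki \cite{T02}.

\begin{definition}[\boldmath weak Chaitin $T$-randomness]
A real $\alpha$ is weakly Chaitin $T$-random if $H(\rest{\alpha}{n})-Tn$ is
bounded below on $\N^+$.\qed
\end{definition}

\begin{definition}[\boldmath Martin-L\"of $T$-randomness]
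A Martin-L\"of $T$-test is a uniformly r.e.~sequence
$\mathcal{C}_1,\mathcal{C}_2,\dotsc$ of subsets of $\X$ with
$\sum_{s\in\mathcal{C}_k}2^{-T\abs{s}}\le2^{-k}$ for all $k$. A real $\alpha$ is
Martin-L\"of $T$-random if each such test has a level $\mathcal{C}_k$ containing
none of the strings $\rest{\alpha}{n}$, $n\in\N^+$.\qed
\end{definition}

The \textit{generalized halting probability} of an optimal computer $V$ is
\[
  \Omega_V(T)=\sum_{p\in\Dom V}2^{-\abs{p}/T}\ \in(0,1].
\]
For $k\in\N^+$, define $U_k$ on $\{0^kp\mid p\in\Dom U\}$ by $U_k(0^kp)=U(p)$.
This is an optimal computer, and $\Omega_{U_k}(T)=2^{-k/T}\Omega_U(T)<1$.

\section{Previous results on the partial randomness of an r.e.~real}
\label{previous}

Three more notions from \cite{T08,T09} are needed to state the theorem.

\begin{definition}[\boldmath $T$-convergence]
An approximation $\{b_n\}$ is $T$-convergent if
$\sum_n(b_{n+1}-b_n)^T$ is finite. An r.e.~real is $T$-convergent if at least
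one of its approximations is.\qed
\end{definition}

The other two notions rest on the following comparison between an
approximation $\{a_n\}$ of $\alpha$ and an approximation $\{b_n\}$ of $\beta$:
\begin{equation}\label{dom}
  \exists\,c\in\N^+\ \ \forall\,n\in\N\qquad \beta-b_n\le c\,(\alpha-a_n).
\end{equation}

\begin{definition}[\boldmath $\Omega(T)$-likeness]
An r.e.~real $\alpha$ dominates an r.e.~real $\beta$ if \eqref{dom} holds for
some approximations of $\alpha$ and $\beta$. It is $\Omega(T)$-like if it
dominates every $T$-convergent r.e.~real.\qed
\end{definition}

\begin{definition}[\boldmath $T$-universality]
An approximation $\{a_n\}$ of $\alpha$ is $T$-universal if \eqref{dom} holds
whenever $\{b_n\}$ is a $T$-convergent approximation of a real $\beta$.\qed
\end{definition}

\begin{theorem}[Tadaki \cite{T08,T09}]\label{main}
For a computable $T\in(0,1]$ and an r.e.~real $\alpha\in(0,1)$, the ten
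statements below are equivalent.
\begin{enumerate}
\item $\alpha$ is weakly Chaitin $T$-random.
\item $\alpha$ is Martin-L\"of $T$-random.
\item $\alpha$ is $\Omega(T)$-like.
\item Each $T$-convergent r.e.~real $\beta$ satisfies
  $H(\rest{\beta}{n})\le H(\rest{\alpha}{n})+O(1)$.
\item For each $T$-convergent r.e.~real $\gamma>0$, one can write
  $\alpha=\beta+q\gamma$ with $\beta\ge0$ r.e.\ and $q>0$ rational.
\item For each optimal computer $V$, one can write $\alpha=\beta+q\Omega_V(T)$
  with $\beta\ge0$ r.e.\ and $q>0$ rational.
\item For some optimal computer $V$, one can write $\alpha=\beta+\Omega_V(T)$
  with $\beta\ge0$ r.e.
\item $\alpha=\sum_{s\in\X}m(s)^{1/T}$ for some universal probability $m$.
\item All approximations of $\alpha$ are $T$-universal.
\item Some approximation of $\alpha$ is $T$-universal.
\end{enumerate}
\end{theorem}

The history of Theorem~\ref{main} is as follows. The paper \cite{T09} states it
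in this form and omits most of the proof. The only complete proof we know is in
\cite{T08}, where (vi), a special case of (v), is not listed separately. In the
present numbering, that proof follows the two paths
\begin{center}
(i)\imp(ii)\imp(v)\imp(vii)\imp(i),\\
(v)\imp(viii)\imp(ix)\imp(x)\imp(iii)\imp(iv)\imp(i).
\end{center}
It imports three theorems: the equivalence of (i) and (ii) \cite{T02}, the weak
Chaitin $T$-randomness of $\Omega_V(T)$ \cite{T02}, and Solovay's theorem that
domination bounds complexity \cite{Sol75}. Later, Calude, Hay and Stephan
\cite{CHS11} gave a further characterization through a modified notion of
universal computer. For $T=1$, Bienvenu and Shen \cite{BS12} gave an elementary
account of the theory.

\section{New proof of the ten characterizations}
\label{new}

We prove the cycle
\begin{center}
(i)\imp(ii)\imp(ix)\imp(x)\imp(iii)\imp(v)\imp(vi)\imp(vii)\imp(viii)\imp(i),
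\end{center}
and then attach (iv) by showing (iii)\imp(iv)\imp(i). The two lemmas used are
proved directly afterwards.

\begin{proof}[of Theorem~\ref{main}]\mbox{}

\step{(i)\imp(ii)}
Given a Martin-L\"of $T$-test $\{\mathcal{C}_k\}$, put
\[
  r(s)=\sum_{k\ge1\,:\;s\in\mathcal{C}_{2k}}2^{k-T\abs{s}}.
\]
This function is lower-computable, and $\sum_sr(s)\le\sum_{k\ge1}2^k2^{-2k}=1$.
By Theorem~\ref{coding} and (i), there is a constant $c$ with
$r(\rest{\alpha}{n})\le c\,2^{-Tn}$ for all $n$. Hence
$\rest{\alpha}{n}\in\mathcal{C}_{2k}$ forces $2^k\le c$. For large $k$, the
level $\mathcal{C}_{2k}$ therefore contains no $\rest{\alpha}{n}$.

\step{(ii)\imp(ix)}
Let $\{a_n\}$ be an approximation of $\alpha$, and let $\{b_n\}$ be a
$T$-convergent approximation of $\beta$. Lemma~\ref{key} below, with
$d_n=b_{n+1}-b_n$, gives \eqref{dom}.

\step{(ix)\imp(x)\imp(iii)}
Both are immediate from the definitions.

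\step{(iii)\imp(v)}
Take approximations $\{a_n\}$ of $\alpha$ and $\{g_n\}$ of $\gamma$, and
$c\in\N^+$, such that $\gamma-g_n\le c(\alpha-a_n)$ for all $n$. Choose a
rational $q$ with $0<q\le\min\{1/c,\alpha/\gamma\}$, and let
$\beta=\alpha-q\gamma\ge0$. The rationals $a_n-qg_n$ converge to $\beta$ and
never exceed it. So $\beta$ is their supremum, and is r.e.

\step{(v)\imp(vi)}
By Lemma~\ref{omega} below, we may take $\gamma=\Omega_V(T)$.

\step{(vi)\imp(vii)}
Write $\alpha=\beta+q\Omega_U(T)$ as in (vi), and choose $k\in\N^+$ with
$2^{-k/T}\le q$. Then
\[
  \alpha=\bigl[\beta+(q-2^{-k/T})\,\Omega_U(T)\bigr]+\Omega_{U_k}(T),
\]
and the bracket is a non-negative r.e.~real.

\step{(vii)\imp(viii)}
Let $\alpha=\beta+\Omega_V(T)$ as in (vii). The function
$w(s)=\sum_{V(p)=s}2^{-\abs{p}/T}$ is lower-computable and has sum
$\Omega_V(T)$. It satisfies $w(s)^T\ge2^{-H_V(s)}$, and $\sum_sw(s)^T\le1$ by
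\eqref{subadd} and Kraft's inequality. Since $\alpha<1$, there is a rational
$\delta\in(0,1)$ with $\alpha^T+\delta^T\le1$. The real
\[
  \rho=\alpha-\delta\,\Omega_V(T)=\beta+(1-\delta)\,\Omega_V(T)
\]
is r.e.\ and lies in $[0,\alpha]$. Define
\[
  m(\lambda)=(\rho+\delta w(\lambda))^T,\qquad
  m(s)=(\delta w(s))^T\quad(s\ne\lambda).
\]
Then $m$ is lower-computable and $\sum_sm(s)^{1/T}=\alpha$. By \eqref{subadd},
$\sum_sm(s)\le\rho^T+\delta^T\le1$. Finally $m(s)\ge\delta^T2^{-H_V(s)}$, so $m$
is a universal probability by Theorem~\ref{coding}.

\step{(viii)\imp(i)}
Define a partial recursive function $\varphi$ as follows. On input $u$, search
for a finite set $F\subset\X$ and rationals $a_s<m(s)^{1/T}$ for $s\in F$ such
that $\sum_{s\in F}a_s>\theta(u)$. Then output the first string outside $F$. By
\eqref{theta}, the search succeeds for $u=\rest{\alpha}{n}$, and the output $t$
satisfies
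\[
  m(t)^{1/T}\le\alpha-\sum_{s\in F}m(s)^{1/T}<\alpha-\theta(u)<2^{1-n}.
\]
As $m$ is universal, Theorem~\ref{coding} shows that $2^{-H(t)}$ is at most a
constant times $m(t)$. Thus $H(t)\ge Tn-O(1)$, and \eqref{map} gives
$H(\rest{\alpha}{n})\ge Tn-O(1)$. This closes the cycle.

\step{(iii)\imp(iv)}
Take approximations $\{a_j\}$ of $\alpha$ and $\{b_j\}$ of $\beta$, and a
constant $c$, as in \eqref{dom}. For $i=0,\dots,2c$, define a partial recursive
function $\varphi_i$ as follows. On input $u$ of length $n\ge1$, find the first
$j$ with $a_j>\theta(u)$, and output $\rest{(b_j+i2^{-n})}{n}$. For
$u=\rest{\alpha}{n}$, such a $j$ exists by \eqref{theta}, and
\[
  0\le\beta-b_j\le c(\alpha-a_j)\le2c\,2^{-n}.
\]
By \eqref{near}, $\rest{\beta}{n}=\varphi_i(\rest{\alpha}{n})$ for some $i$. Now
apply \eqref{map} to these finitely many functions.

\step{(iv)\imp(i)}
The real $\omega=\Omega_{U_1}(T)\in(0,1)$ is r.e.\ and $T$-convergent by
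Lemma~\ref{omega}, and it satisfies (vii) with $\beta=0$. The implications
(vii)\imp(viii)\imp(i), applied to $\omega$, show that it is weakly Chaitin
$T$-random. By (iv),
$H(\rest{\alpha}{n})\ge H(\rest{\omega}{n})-O(1)\ge Tn-O(1)$.
\qed
\end{proof}

The first lemma is the heart of the proof. We move to the right in steps
proportional to the $d_n$, and catch up with $a_n$ whenever we lag behind it.
The steps are covered by a test, so no step can reach $\alpha$.

\begin{lemma}\label{key}
Let $\alpha$ be Martin-L\"of $T$-random. Let $\{a_n\}$ and $\{d_n\}$ be
computable sequences of rationals with $a_n<\alpha$, $d_n>0$, and
$\sum_nd_n^T<\infty$. Then there is $c\in\N^+$ such that
$\sum_{j\ge n}d_j\le c(\alpha-a_n)$ for all $n\in\N$.
\end{lemma}

\begin{proof}
Let $e_n$ be the integer with $2^{-e_n-1}<d_n\le2^{-e_n}$. Then
$S=\sum_n2^{-Te_n}$ is finite. Fix $N\in\N^+$ with $(2S+1)2^{-TN}\le1/2$. For
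each $k\in\N^+$, the integers $\ell_n=e_n+Nk$ satisfy
\begin{equation}\label{weight}
  2\sum_n2^{-T\ell_n}=2S\,2^{-TNk}\le2^{-k},
\end{equation}
and in particular they are positive. Define rationals $y_n$, which also depend
on $k$, by
\begin{equation}\label{rec}
  y_0=a_0,\qquad y_{n+1}=\max\{a_{n+1},\;y_n+2^{-\ell_n}\}.
\end{equation}
Let $\mathcal{C}_k$ consist of the strings $\rest{y_n}{\ell_n}$ and
$\rest{(y_n+2^{-\ell_n})}{\ell_n}$ for $n\in\N$. These are computable from $k$
and $n$, so $\{\mathcal{C}_k\}$ is a Martin-L\"of $T$-test by \eqref{weight}.

Fix $k$ such that $\mathcal{C}_k$ contains no string $\rest{\alpha}{\ell}$. By
\eqref{near}, $\alpha$ lies in none of the intervals $[y_n,\,y_n+2^{-\ell_n}]$.
Hence $y_n<\alpha$ implies $y_n+2^{-\ell_n}<\alpha$, and therefore
$y_{n+1}<\alpha$. By induction, $y_n<\alpha$ for all $n$. Since $y_n\ge a_n$ and
$y_{j+1}-y_j\ge2^{-\ell_j}\ge2^{-Nk}d_j$, we obtain
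\[
  \alpha-a_n\ \ge\ \alpha-y_n\ \ge\ \sum_{j\ge n}(y_{j+1}-y_j)
  \ \ge\ 2^{-Nk}\sum_{j\ge n}d_j .
\]
Take $c=2^{Nk}$.
\qed
\end{proof}

\begin{lemma}\label{omega}
If $V$ is an optimal computer, then $\Omega_V(T)$ is r.e.\ and $T$-convergent.
\end{lemma}

\begin{proof}
Enumerate the infinite r.e.~set $\Dom V$ as $p_0,p_1,\dotsc$ without repetition.
The reals $x_n=\sum_{i<n}2^{-\abs{p_i}/T}$ are uniformly computable and strictly
increasing, so we can compute rationals $g_n\in(x_n,x_{n+1})$. These form an
approximation of $\Omega_V(T)$. By \eqref{subadd},
\[
  (g_{n+1}-g_n)^T\le(x_{n+2}-x_n)^T\le2^{-\abs{p_n}}+2^{-\abs{p_{n+1}}},
\]
and the right-hand side has sum at most $2$.
\qed
\end{proof}

\section{Concluding remarks}
\label{conclusion}

The proof above removes the following parts of the proof in \cite{T08}.
\begin{itemize}
\item \textit{The theorem that (viii) implies (ix).} The key lemma of \cite{T08}
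  extracts a subsequence by a search which may stall, and so it says nothing
  directly about the given approximation. The recursion \eqref{rec} is total and
  keeps the given indices, so it yields (ix) at once. The decomposition (v) then
  costs only a supremum.
\item \textit{The equivalence between tests on strings and tests on intervals},
  with its case analysis. Our test consists of strings from the start, and
  \eqref{near} is all that is needed.
\item \textit{The randomness of $\Omega_V(T)$ as a separate input.} The single
  step (viii)\imp(i) closes the cycle and also supplies the example needed for
  (iv)\imp(i). Solovay's argument is used only to reach (iv).
\end{itemize}
The parts that remain of the three imported theorems are proved in full above.

The individual ingredients have the following origins. For $T=1$, the
implication (ii)\imp(ix) is due to Ku\v{c}era and Slaman \cite{KS01}; see also
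Miller \cite{Mil17}. The closest precedent for Lemma~\ref{key} is the painting
argument of Bienvenu and Shen \cite{BS12}, also for $T=1$, in which a length
$d_n$ is painted to the right of $a_n$, skipping what is already painted. There
only the total painted length matters, whereas for $T<1$ cutting an interval into
pieces increases its weight. The recursion \eqref{rec} can be read as painting in
the order of the indices, which keeps each portion in one piece.

The step (i)\imp(ii) is the usual argument for Schnorr's theorem, in the form
for general $T$ of \cite{T02}, and (iii)\imp(iv) is Solovay's \cite{Sol75}. The
link between domination and sums in (iii)\imp(v) is due to Downey, Hirschfeldt
and Nies \cite{DHN02}. The supremum argument for it appears in \cite{BS12}, as
does, for $T=1$, the device of placing the remainder $\rho$ on one string. The
step (viii)\imp(i) is Chaitin's argument \cite{C75}, which Tadaki adapted to
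$\Omega_V(T)$ in \cite{T02}. He studied the degree of randomness of power sums
of a universal probability in \cite{T08b}. Lemma~\ref{omega} and the padding in
(vi)\imp(vii) follow \cite{T08}. The contribution of this paper is the direct
proof of Lemma~\ref{key} for all $T$, together with the single cycle which it
makes possible.

Finally, the proof of Lemma~\ref{key} never uses the computability of $T$.
Consequently (ii) implies each of (iii), (iv), (v), (ix), and (x) for an
arbitrary real $T\in(0,1]$.

\begin{thebibliography}{99}

\bibitem{BS12}
Bienvenu, L., Shen, A.: Random semicomputable reals revisited. In: Computation,
Physics and Beyond. LNCS, vol.~7160, pp.~31--45. Springer (2012).
arXiv:1110.5028

\bibitem{CHS11}
Calude, C.S., Hay, N.J., Stephan, F.: Representation of left-computable
$\varepsilon$-random reals. J. Comput. System Sci. 77, 812--819 (2011)

\bibitem{CHKW01}
Calude, C.S., Hertling, P.H., Khoussainov, B., Wang, Y.: Recursively enumerable
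reals and Chaitin $\Omega$ numbers. Theoret. Comput. Sci. 255, 125--149 (2001)

\bibitem{C75}
Chaitin, G.J.: A theory of program size formally identical to information
theory. J. Assoc. Comput. Mach. 22, 329--340 (1975)

\bibitem{DHN02}
Downey, R.G., Hirschfeldt, D.R., Nies, A.: Randomness, computability, and
density. SIAM J. Comput. 31, 1169--1183 (2002)

\bibitem{KS01}
Ku\v{c}era, A., Slaman, T.A.: Randomness and recursive enumerability. SIAM J.
Comput. 31, 199--211 (2001)

\bibitem{M66}
Martin-L\"of, P.: The definition of random sequences. Information and Control 9,
602--619 (1966)

\bibitem{Mil17}
Miller, J.S.: On work of Barmpalias and Lewis-Pye: a derivation on the d.c.e.\
reals. In: Computability and Complexity. LNCS, vol.~10010, pp.~644--659.
Springer (2017)

\bibitem{Sch73}
Schnorr, C.P.: Process complexity and effective random tests. J. Comput. System
Sci. 7, 376--388 (1973)

\bibitem{Sol75}
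Solovay, R.M.: Draft of a paper (or series of papers) on Chaitin's work.
Unpublished manuscript, IBM Thomas J. Watson Research Center (1975)

\bibitem{T02}
Tadaki, K.: A generalization of Chaitin's halting probability $\Omega$ and
halting self-similar sets. Hokkaido Math. J. 31, 219--253 (2002)

\bibitem{T06}
Tadaki, K.: An extension of Chaitin's halting probability $\Omega$ to a
measurement operator in an infinite dimensional quantum system. Math. Log.
Quart. 52, 419--438 (2006)

\bibitem{T08}
Tadaki, K.: Equivalent characterizations of partial randomness for a recursively
enumerable real. arXiv:0805.2691 (2008)

\bibitem{T08b}
Tadaki, K.: The Tsallis entropy and the Shannon entropy of a universal
probability. arXiv:0805.0154 (2008)

\bibitem{T09}
Tadaki, K.: Partial randomness and dimension of recursively enumerable reals.
In: MFCS 2009. LNCS, vol.~5734, pp.~687--699. Springer (2009). arXiv:0906.2812

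\end{thebibliography}

\end{document}
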